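\documentclass[11pt]{article}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage[fleqn]{amsmath}
\newcommand{\bsy}{\boldsymbol}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tr}{\mathrm{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{\bf Rigidity of entwining Yang-Baxter maps \\ for matrix solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
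\maketitle

\begin{abstract}
Two rank one solitons of a matrix KP or two-dimensional Toda lattice equation exchange polarizations according to a Yang-Baxter map $\cR$. Dimakis and M\"uller-Hoissen found a second map that satisfies a mixed Yang-Baxter equation together with $\cR$. We treat all such maps, allowing the third participant to take values in any irreducible variety. We prove that nondegenerate rational maps entwining with $\cR$ necessarily act projectively linearly on polarizations and have a common polynomial Lax matrix. No symmetry and no bound on degrees is assumed. The same holds for the KdV and one-dimensional Toda reductions, where exactly one further type, involving transposition, appears. The faithful entwining maps are classified in terms of local equivalence classes of matrix polynomials. Lax matrices that are normalized at infinity and regular at zero are realized by clusters of Toda solitons. We also show that regular 3-soliton solutions realize all the mixed Yang-Baxter equations of Dimakis and M\"uller-Hoissen, a question they had left open.
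\end{abstract}

\section{Introduction}
\label{sec:intro}
A collision of two matrix solitons changes their polarizations. For several integrable equations the resulting map solves the Yang-Baxter equation \cite{GV,Tsuchida,DMH19}, so that the outcome of a triple collision does not depend on the order of the pairwise ones. The same consistency can be demanded if the third participant is something else, like a soliton of another kind, a bound state or a defect. One then obtains a mixed, or ``entwining'', Yang-Baxter equation \cite{KP}, in which the interaction with the third participant is the unknown. Which interactions are compatible with a given soliton map? We answer this for the map of matrix KP and Toda solitons.
\vspace{.2cm}

Let $K$ be a constant complex $n\times m$ matrix of maximal rank. We assume $m\geq n$ and $m\geq 2$.\footnote{The substitution $(p,q,X,K)\mapsto(q,p,X^\intercal,K^\intercal)$ preserves the map (\ref{R}) and exchanges $m$ and $n$. For $m=n=1$ there is only one polarization.}
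Let $\bsy{S}$ be the set of $m\times n$ matrices $X$ of rank one with $XKX=X$. Thus $X=\xi\eta$, with a column $\xi$ and a row $\eta$ such that $\eta K\xi=1$. We write $\langle Z\rangle:=Z/\tr(KZ)$. A \emph{soliton} is a point $s=(p,q,X)$ of $\bsy{M}:=\Sigma\times\bsy{S}$, where $\Sigma$ is one of the following sets of pairs $(p,q)$ with $p\neq q$.
\begin{enumerate}
\item All such pairs. This is the \emph{two-parameter case}, which belongs to the matrix KP and two-dimensional Toda lattice equations.
\item The pairs with $q=\sigma(p)$, where $\sigma(p)=-p$ (KdV) or $\sigma(p)=1/p$ (one-dimensional Toda lattice). These are the \emph{reductions}.
\end{enumerate}
We set
\begin{equation}
 A(\lambda,s)=1_m-\frac{p-q}{\lambda-q}\,XK\,,\qquad
 B(\lambda,s)=A(\lambda,s)^{-1}=1_m+\frac{p-q}{\lambda-p}\,XK\,, \label{AB}
\end{equation}
and define the $n\times n$ matrices $\tilde A,\tilde B$ by the same formulas with $KX$ in place of $XK$. The Yang-Baxter map of \cite{DMH19,DMH20} is the birational map $\cR:(s_1,s_2)\mapsto(s_1',s_2')$ that keeps the parameters $p_i,q_i$ and acts on polarizations by
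\begin{equation}
 X_1'=\big\langle B(p_1,s_2)\,X_1\,\tilde A(q_1,s_2)\big\rangle\,,\qquad
 X_2'=\big\langle A(q_2,s_1)\,X_2\,\tilde B(p_2,s_1)\big\rangle\,. \label{R}
\end{equation}
Its KdV reduction, with $K=1_m$, is the map of Goncharenko and Veselov \cite{GV}.

Dimakis and M\"uller-Hoissen \cite{DMH20} showed that the refactorization $A_1A_2=A_2'A_1'$ determines $\cR$. They found that $A_1B_2=B_2'A_1'$ determines another map $\cT$, which is not a Yang-Baxter map but satisfies
$\cT_{\bsy{23}}\circ\cT_{\bsy{13}}\circ\cR_{\bsy{12}}=\cR_{\bsy{12}}\circ\cT_{\bsy{13}}\circ\cT_{\bsy{23}}$
and several related equations. They also located some of these equations in the tropical limit of 3-soliton solutions.
\vspace{.2cm}

In this work we study the general equation
\begin{equation}
 \cV_{\bsy{23}}\circ\cU_{\bsy{13}}\circ\cR_{\bsy{12}}=\cR_{\bsy{12}}\circ\cU_{\bsy{13}}\circ\cV_{\bsy{23}} \label{entw}
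\end{equation}
on $\bsy{M}\times\bsy{M}\times\bsy{Y}$. Here $\bsy{Y}$ is an arbitrary irreducible variety, $\cU$ and $\cV$ are unknown rational maps of $\bsy{M}\times\bsy{Y}$ that keep $(p,q)$ fixed, and bold indices name the factors on which a map acts. Our main result, Theorem~\ref{thm:main}, says that every nondegenerate solution comes from a refactorization with an $m\times m$ matrix polynomial. Theorem~\ref{thm:classes} then lists, in the two-parameter case, all solutions in which the third participant is determined by its action on solitons.

Many entwining maps are known. They have been constructed from given Lax matrices \cite{KP,KRP,AP,KRK} or from symmetries of a Yang-Baxter map \cite{Kassotakis}, and refactorization in the rational loop group is a well-studied source of Yang-Baxter maps \cite{RV,LC}. We prove the converse, namely that for $\cR$ there is no other source. The closest result in this direction is due to Suris and Veselov \cite{SV}. They read off a Lax matrix from a Yang-Baxter map, provided that the map is given by an action of a linear group. We use their observation, but the linearity is what we have to prove. Classification results for Yang-Baxter maps on $\mathbb{CP}^1\times\mathbb{CP}^1$ start from quadrirationality \cite{ABS}. Here neither the degree of the maps nor the dimension of $\bsy{Y}$ is restricted. To our knowledge, the solutions of (\ref{entw}) have not been determined before.
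\vspace{.2cm}

Section~\ref{sec:Lax} introduces the dressing maps, which solve (\ref{entw}). Section~\ref{sec:rigid} states the main theorem, which is proved in Appendix~\ref{app:main}. Section~\ref{sec:faithful} and Appendix~\ref{app:classes} contain the classification. In Section~\ref{sec:Toda} we recover the dressing maps from solutions of the matrix two-dimensional Toda lattice equation and answer the question raised in the conclusions of \cite{DMH20}. Section~\ref{sec:concl} says what remains open.

\section{Lax matrices and dressing maps}
\label{sec:Lax}
Let $G\subset GL_m(\bbC)$ be the group of matrices that preserve $\ker K$. For $g\in G$ we define $\tilde g\in GL_n(\bbC)$ by $Kg=\tilde gK$. Let $G_0$ be the normal subgroup that acts as the identity on $\ker K$. It consists of the invertible matrices $1_m+HK$, with an $m\times n$ matrix $H$, so $A$ and $B$ take values in $G_0$. If $m=n$, then $G=G_0=GL_m(\bbC)$.

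A \emph{loop} is a rational function $L(\lambda)$ with values in $G$. It is \emph{regular} at a point if it is holomorphic and invertible there. The symbol $\simeq$ means equality up to a nonzero scalar factor, which may depend on all variables. Every loop is a scalar multiple of a matrix polynomial with coprime entries, and the latter is unique up to a constant. Let $\cL_d$ be the set of those polynomial loops of degree $d$, modulo constants. It is an open subset of a projective space. ``Open'', ``closed'', ``dense'' and ``generic'' refer to the Zariski topology.

The next lemma is the familiar dressing step of Zakharov and Shabat \cite{ZS}, adapted to a rectangular $K$.

\begin{lemma}
\label{lem:dress}
Let $s=(p,q,X)$ and let the loop $L$ be regular at $p$ and $q$. The equation
\begin{equation}
 A(\lambda,s)\,L(\lambda)=L'(\lambda)\,A(\lambda,s') \label{refact}
\end{equation}
has a solution with $s'=(p,q,X')$ and $L'$ regular at $p$ and $q$ if and only if $\tr[KL(p)^{-1}X\tilde L(q)]\neq0$. The solution is unique, and
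\begin{equation}
 X'=\big\langle L(p)^{-1}\,X\,\tilde L(q)\big\rangle\,. \label{X'}
\end{equation}
Moreover, $\det L'=\det L$, and $L'$ is regular wherever $L$ is. If $L\in\cL_d$, then $L'\in\cL_d$, with the same leading coefficient.
\end{lemma}
\begin{proof}
We must have $L'=A(\lambda,s)LB(\lambda,s')$. Since $\det A=(\lambda-p)/(\lambda-q)$, the determinants agree. The poles at $p$ and $q$ are at most simple, and the residues are nonzero multiples of
\[
 (1_m-XK)\,L(p)\,\xi'\eta'K\,,\qquad \xi\eta\,\tilde L(q)K\,(1_m-X'K)\,.
\]
They vanish exactly if $\xi'\simeq L(p)^{-1}\xi$ and $\eta'\simeq\eta\tilde L(q)$. This gives (\ref{X'}) and the trace condition. The rest follows since $A$ is regular away from $p,q$ and equals $1_m$ at infinity.
\end{proof}

We write $s'=s^L$ and $L'={}^sL$, and call
\[
 \cD(s,L):=(s^L,{}^sL)
\]
the \emph{dressing map}. For any $L$, it is defined for generic $s$. With $s^{\mathrm{op}}:=(q,p,X)$ we have $B(\lambda,s)=A(\lambda,s^{\mathrm{op}})$. The uniqueness in Lemma~\ref{lem:dress} therefore shows that $L\mapsto{}^sL$ is inverted by $L'\mapsto{}^{s^{\mathrm{op}}}L'$.

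\begin{example}
\label{ex:RT}
Let $L=A(\lambda,s_2)$, with $p_1,q_1,p_2,q_2$ distinct. Then ${}^{s_1}L$ equals $1_m$ at infinity, has determinant $(\lambda-p_2)/(\lambda-q_2)$, and its only pole is a simple one at $q_2$, with a residue of rank one that annihilates $\ker K$. Hence it has the form $A(\lambda,s_2')$, and
\begin{equation}
 A(\lambda,s_1)A(\lambda,s_2)=A(\lambda,s_2')A(\lambda,s_1')\,. \label{LaxR}
\end{equation}
The residues of this equation and of its inverse give (\ref{R}), in agreement with Theorem~2.1 of \cite{DMH20}. Choosing $L=B(\lambda,s_2)$ instead, we obtain the map $\cT$. With the parameters displayed, we thus have
\[
 \cT(p_1,q_1;p_2,q_2)=\cR(p_1,q_1;q_2,p_2)\,.
\]
\end{example}

For the reductions with $m=n$ there is a second dressing map. Whenever we deal with it, we replace $X$ by $XK$, so that $K=1_m$. Let $s^\intercal:=(p,q,X^\intercal)$ and
\[
 A^*(\lambda,s):=B(\sigma(\lambda),s)^\intercal=C_s\,A(\lambda,s^\intercal)\,.
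\]
Here $C_s=1_m$ for KdV, and $C_s=1_m+(q/p-1)X^\intercal$ for the Toda lattice. By Lemma~\ref{lem:dress}, the equation $A^*(\lambda,s)L=L'A(\lambda,s')$ determines the map
\[
 \cD^*(s,L):=\big((s^\intercal)^L\,,\;C_s\;{}^{s^\intercal}\!L\big)\,.
\]

\begin{proposition}
\label{prop:exist}
$\cU=\cV=\cD$ satisfies (\ref{entw}) at $(s_1,s_2,L)$, for every loop $L$ and generic $s_1,s_2$. The same holds for $\cD^*$.
\end{proposition}
\begin{proof}
We use the standard associativity argument (cf.\ \cite{KP}). Let $A^\sharp$ be $A$ or $A^*$. Since $g(\lambda)\mapsto(g(\sigma(\lambda))^{-1})^\intercal$ respects products, $A^\sharp$ satisfies (\ref{LaxR}). Each side of (\ref{entw}) therefore rewrites $H:=A^\sharp(\lambda,s_1)A^\sharp(\lambda,s_2)L$ as $L''A(\lambda,s_2'')A(\lambda,s_1'')$, with $L''$ regular at $p_1,q_1,p_2,q_2$. Such a factorization is unique. Indeed, the kernel of $H(p_1)$ is spanned by $\xi_1''$, and the rows of the residue of $H$ at $q_1$ span the same line as $\eta_1''K$. This fixes $s_1''$. After removing the last factor, $s_2''$ is fixed in the same way.
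\end{proof}

\section{The maps that entwine with $\cR$}
\label{sec:rigid}
Let $\bsy{Y}$ be an irreducible complex variety. A rational map $(s,Y)\mapsto(s',Y')$ of $\bsy{M}\times\bsy{Y}$ that keeps $(p,q)$ fixed is \emph{nondegenerate} if
\[
 (s,Y)\mapsto(s',Y)\qquad\mbox{and}\qquad(s,Y)\mapsto(s,Y')
\]
are dominant, i.e., have dense images. For nondegenerate $\cU$ and $\cV$, both sides of (\ref{entw}) are well-defined rational maps.

\begin{theorem}
\label{thm:main}
Let $\cU$ and $\cV$ be nondegenerate and satisfy (\ref{entw}). Then there is a unique rational map $Y\mapsto L(\lambda,Y)$ from $\bsy{Y}$ to some $\cL_d$ such that either (i) holds for both maps, or (ii) holds for both maps.
\begin{enumerate}
\item[(i)] The map $(s,Y)\mapsto(s',Y')$ satisfies
\[
 X'=\big\langle L(p,Y)^{-1}X\,\tilde L(q,Y)\big\rangle\,,\qquad A(\lambda,s)\,L(\lambda,Y)\simeq L(\lambda,Y')\,A(\lambda,s')\,.
\]
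\item[(ii)] We are in one of the reductions, $m=n$, and (with $K=1_m$)
\[
 X'=\big\langle L(p,Y)^{-1}X^\intercal L(q,Y)\big\rangle\,,\qquad A^*(\lambda,s)\,L(\lambda,Y)\simeq L(\lambda,Y')\,A(\lambda,s')\,.
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:main}. Its idea is as follows. When the parameters of the first soliton approach those of the second, $\cR$ contracts an affine neighborhood of $X_2$ to the point $X_2$. Equation (\ref{entw}) then expresses the unknown map as a limit of rescalings of itself, and such a limit is affine. Since $X_2$ is arbitrary, the map is affine in many different charts, and this forces it to be projectively linear.
\vspace{.2cm}

If $\cU=\cV$ is nondegenerate and solves (\ref{entw}), we call it a \emph{partner} of $\cR$. A solution of (\ref{entw}) is \emph{faithful} if $Y\mapsto L(\lambda,Y)$ is generically injective. This means that a generic $Y$ is determined by the way in which it changes the polarizations of solitons.

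\begin{corollary}
\label{cor:faithful}
A faithful solution of (\ref{entw}) has $\cU=\cV$. Up to birational changes of $\bsy{Y}$, the faithful partners of type (i) are exactly the restrictions of $\cD$ to the irreducible closed subvarieties of the $\cL_d$ that it preserves. The same holds for type (ii) and $\cD^*$. Every nondegenerate solution of (\ref{entw}) projects onto a faithful partner.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:main} says that $\mathrm{id}\times L$ intertwines both $\cU$ and $\cV$ with $\cD$, respectively $\cD^*$. So the closure of the image of $L$ is preserved, and in the faithful case $L$ is birational onto it. Conversely, the restriction of $\cD$ or $\cD^*$ to such a subvariety solves (\ref{entw}) by Proposition~\ref{prop:exist}. It is nondegenerate, since $X\mapsto X'$ is birational for fixed $L$, and $L\mapsto L'$ is injective for fixed $s$.
\end{proof}

\begin{remark}
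The position of $\cR$ in (\ref{entw}) does not matter if the other two maps are birational. The equations
\[
 \cV_{\bsy{23}}\cR_{\bsy{13}}\,\cU_{\bsy{12}}=\cU_{\bsy{12}}\cR_{\bsy{13}}\cV_{\bsy{23}}\,,\qquad
 \cR_{\bsy{23}}\cV_{\bsy{13}}\,\cU_{\bsy{12}}=\cU_{\bsy{12}}\cV_{\bsy{13}}\cR_{\bsy{23}}
\]
are equivalent to
\[
 \cV^{-1}_{\bsy{23}}\,\cU_{\bsy{12}}\cR_{\bsy{13}}=\cR_{\bsy{13}}\,\cU_{\bsy{12}}\cV^{-1}_{\bsy{23}}\,,\qquad
 \cV^{-1}_{\bsy{13}}\,\cU^{-1}_{\bsy{12}}\cR_{\bsy{23}}=\cR_{\bsy{23}}\,\cU^{-1}_{\bsy{12}}\cV^{-1}_{\bsy{13}}\,,
\]
respectively. Both are (\ref{entw}) after renumbering the factors. The inverse of a nondegenerate birational map is nondegenerate. Hence Theorem~\ref{thm:main} covers every nondegenerate birational entwining triple, in the sense of \cite{KP}, that contains $\cR$.
\end{remark}

\begin{remark}
The theorem also constrains the interaction of two third participants. Let $\cU^{(1)},\cU^{(2)}$ be partners of type (i), with Lax matrices $L_1,L_2$. Let a dominant rational map $\mathcal{W}:(Y_1,Y_2)\mapsto(Y_1',Y_2')$ satisfy $\mathcal{W}_{\bsy{23}}\,\cU^{(2)}_{\bsy{13}}\,\cU^{(1)}_{\bsy{12}}=\cU^{(1)}_{\bsy{12}}\,\cU^{(2)}_{\bsy{13}}\,\mathcal{W}_{\bsy{23}}$. Since $(s^{L_1})^{L_2}=s^{L_1L_2}$, the first component of this equation gives
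\[
 L_1(\lambda,Y_1)\,L_2(\lambda,Y_2)\simeq L_2(\lambda,Y_2')\,L_1(\lambda,Y_1')\,.
\]
So $\mathcal{W}$ is a refactorization as well.
\end{remark}

\begin{remark}
\label{rem:sharp}
Nondegeneracy cannot be dropped. The map $(p,q,X,Y)\mapsto(p,q,X_0,Y)$, with a fixed $X_0$, solves (\ref{entw}), since $\cR$ fixes $(X_0,X_0)$. Without faithfulness, $L$ does not determine $Y'$. For example, $(s,Y)\mapsto(s,A(\mu,s)Y)$, with $Y\in\bbC^m$ and a constant $\mu$, is a partner with $L=1_m$.
\end{remark}

\section{The faithful partners}
\label{sec:faithful}
In this section we consider the two-parameter case, where only type (i) occurs. We call $L,L'\in\cL_d$ \emph{locally equivalent} if, after multiplication by a constant,
\[
 L'=a_\mu\,L\,b_\mu^{-1}\qquad\mbox{near each }\mu\in\bbC\cup\{\infty\}\,,
\]
with holomorphic $G_0$-valued germs $a_\mu,b_\mu$, and $a_\infty(\infty)=b_\infty(\infty)=1_m$. Let $\cO(L)$ be the class of $L$. If $m=n$, the conditions at the finite points say that $L$ and $L'$ have the same Smith normal form. If, in addition, the leading coefficient of $L$ is invertible, the condition at infinity says that the leading coefficients agree.

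\begin{theorem}
\label{thm:classes}
Let $L\in\cL_d$.
\begin{enumerate}
\item[(a)] The closure of $\cO(L)$ in $\cL_d$ is irreducible, and the loops obtained from $L$ by repeated dressing are dense in it.
\item[(b)] Up to birational changes of $\bsy{Y}$, the faithful partners of $\cR$ are exactly the restrictions of $\cD$ to those irreducible closed subvarieties of the $\cL_d$ that are unions of local equivalence classes. The smallest one containing $L$ is the closure of $\cO(L)$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:classes}. For monic square polynomials, the classes are the symplectic leaves of the Sklyanin bracket found by Shapiro \cite{Shapiro}, and (a) is then an instance of the principle that leaves are dressing orbits \cite{STS}. Our argument does not use a Poisson structure, and it allows a singular leading coefficient and a rectangular $K$.

\begin{example}
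Let $K=1_m$ and $L=\lambda\,1_m-C$. The Smith normal form encodes the conjugacy class of $C$. Every conjugacy class thus carries a partner. By (\ref{X'}) and the expansion of (\ref{refact}) at infinity, it is
\[
 X'=\big\langle(p-C)^{-1}X\,(q-C)\big\rangle\,,\qquad C'=C+(p-q)(X-X')\,.
\]
The maps $\cR$ and $\cT$ belong to diagonalizable $C$ with eigenvalues of multiplicities $1$ and $m-1$. Multiplicities $r$ and $m-r$ describe a soliton of rank $r$. Classes with nontrivial Jordan blocks occur as well.
\end{example}

\begin{example}
Let $K=1_2$, and take the Lax matrix of NLS type (cf.\ \cite{KP})
\[
 L=\begin{pmatrix}\lambda+uv+c&u\\ v&1\end{pmatrix}\,,
\]
with a constant $c$. Dressing keeps the leading coefficient and the determinant $\lambda+c$, hence also this form. The partner is given by (\ref{X'}) together with $u'=u+(p-q)X'_{12}$ and $v'=v-(p-q)X_{21}$.
\end{example}

We can now say in which sense the map $\cT$ of \cite{DMH20} is unique.

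\begin{corollary}
\label{cor:equiv}
Let $K=1_m$. Let $\cU$ be a faithful partner with $\bsy{Y}=\bsy{S}$ that commutes with the simultaneous conjugation of $X$ and $Y$ by $GL_m(\bbC)$. Then either $\cU=\cR(p,q;a,b)$ with constants $a\neq b$, or
\[
 X'=(1_m+cY)^{-1}X\,(1_m+cY)\,,\qquad Y'=Y\,,
\]
with a constant $c$.
\end{corollary}
\begin{proof}
Since $L$ is unique, $L(\lambda,gYg^{-1})\simeq gL(\lambda,Y)g^{-1}$. For $g$ in the stabilizer $GL_1\times GL_{m-1}$ of $Y$, the scalar factor is an $m$-th root of unity. The stabilizer is connected, so it commutes with $L(\lambda,Y)$. As conjugation is transitive on $\bsy{S}$, we get $L\simeq1_m+w(\lambda)Y$, with a rational function $w$ that does not depend on $Y$. If $w$ is constant, then ${}^sL=L$, and faithfulness gives the second case.

Let $w$ be nonconstant. We have $A(\lambda,s)(1_m+wY)=\kappa\,(1_m+wY')A(\lambda,s')$. Taking determinants shows that $\kappa$ is a constant root of unity. As $p\to q$, both factors $A$ tend to $1_m$, so $\kappa\,(1_m+wY')\to1_m+wY$. Using two values of $\lambda$ with different $w$, we find $\kappa=1$. With $\gamma=(p-q)/(\lambda-q)$, the equation becomes
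\[
 \gamma\,(X'-X)+w\,(Y-Y')+\gamma w\,(Y'X'-XY)=0\,.
\]
Generically $X'\neq X$, because $L(p)$ is not scalar. Dividing by $\gamma w$, we see that $1/w$ is a linear combination of $1/\gamma$ and $1$. Hence $w=-(a-b)/(\lambda-b)$, and Example~\ref{ex:RT} gives the first case.
\end{proof}

If the second soliton carries parameters $(p_2,q_2)$, then $a$ and $b$ may depend on them. The map $\cT$ is the choice $(a,b)=(q_2,p_2)$.

\section{Realization by solutions of the p2DTL$_K$ equation}
\label{sec:Toda}
Following \cite{DMH20}, we consider the matrix potential two-dimensional Toda lattice equation
\begin{equation}
 \varphi_{xy}-\varphi^++2\varphi-\varphi^-=(\varphi^+-\varphi)K\varphi_y-\varphi_yK(\varphi-\varphi^-) \label{Toda}
\end{equation}
for an $m\times n$ matrix $\varphi$, where $\pm$ denotes the shift $k\mapsto k\pm1$ of a discrete variable. We need the following result of \cite[Section~4.1]{DMH20}. Let $P,Q,W,\Omega_0$ be constant square matrices of the same size, with $P$ and $Q$ invertible. Let constant matrices $\theta$, with $m$ rows, and $\chi$, with $n$ columns, satisfy
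\begin{equation}
 QW-WP=\chi K\theta\,. \label{Sylv}
\end{equation}
With $\vartheta(P)=(P-1)x+(1-P^{-1})y$, a solution of (\ref{Toda}) is then given by
\begin{equation}
 \varphi^+=-\theta\,(\Gamma+W)^{-1}\chi\,,\qquad \Gamma=Q^ke^{\vartheta(Q)}\,\Omega_0\,e^{-\vartheta(P)}P^{-k-1}\,, \label{sol}
\end{equation}
wherever the inverse exists.

\subsection{Clusters and their tropical limit}
Let $P,Q,\Omega_0$ be block-diagonal with $N$ blocks, and let $\Omega_0$ be invertible. Then $\Gamma=\mathrm{diag}(\Gamma_1,\ldots,\Gamma_N)$. We call the $i$-th block a \emph{cluster}. For $I\subset\{1,\ldots,N\}$, a subscript $I$ selects the corresponding blocks. We assume that the sets $\mathrm{spec}(P_i)\cup\mathrm{spec}(Q_i)$ are pairwise disjoint and that all $W_{II}$ are invertible.

If $\Gamma_i\to0$ for $i\in I$, and $\Gamma_i^{-1}\to0$ for $i\notin I$, then (\ref{sol}) tends to the constant
\[
 \varphi_I=-\theta_I\,W_{II}^{-1}\,\chi_I\,.
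\]
Each of these limits can be reached by scaling the blocks of $\Omega_0$. The pure solitons of \cite{DMH20} have blocks of size one. For them, $\varphi_I$ is the tropical value of $\varphi$ in the dominating phase region whose $i$-th digit is $1$ for $i\in I$, and $2$ otherwise.

For $i\notin I$, we set $E=W_{iI}W_{II}^{-1}$, $F=W_{II}^{-1}W_{Ii}$, and
\begin{align*}
 &\theta_{i|I}=\theta_i-\theta_IF\,,\qquad \chi_{i|I}=\chi_i-E\chi_I\,,\qquad W_{i|I}=W_{ii}-EW_{Ii}\,,\\
 &L_{i|I}(\lambda)=1_m+\theta_{i|I}\,W_{i|I}^{-1}\,(\lambda-Q_i)^{-1}\chi_{i|I}K\,,\\
 &\Psi_I(\lambda)=1_m+\theta_I\,W_{II}^{-1}\,(\lambda-Q_I)^{-1}\chi_IK\,.
\end{align*}
We abbreviate $I\cup\{i\}$ to $Ii$. Part (a) of the next result is the cascade factorization of systems theory \cite{BGK}. A corresponding factorization for vector NLS solitons is in \cite{CZ}.

\begin{theorem}
\label{thm:cube}
Let $i,j\notin I$ be distinct.
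\begin{enumerate}
\item[(a)] We have $\Psi_{Ii}=L_{i|I}\Psi_I$, and hence $L_{i|Ij}\,L_{j|I}=L_{j|Ii}\,L_{i|I}$.
\item[(b)] Let block $i$ have size one, with $P_i=p_i\neq q_i=Q_i$. Then the tropical polarization $X_{i|I}=(\varphi_{Ii}-\varphi_I)/(p_i-q_i)$ lies in $\bsy{S}$. With $s_{i|I}=(p_i,q_i,X_{i|I})$, we have $L_{i|I}=A(\lambda,s_{i|I})$ and
\[
 \cD(s_{i|Ij},L_{j|I})=(s_{i|I},L_{j|Ii})\,.
\]
\item[(c)] Every $G_0$-valued loop $L$ that is regular at $0$ and satisfies $L(\infty)=1_m$ occurs as $L_{j|\emptyset}$ for some cluster. This cluster can be combined with any number of generic solitons.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) We restrict all matrices to the blocks in $Ii$. Then $(-E,1)W=(0,W_{i|I})$ and $W\binom{-F}{1}=\binom{0}{W_{i|I}}$, and
\begin{equation}
 W^{-1}=\begin{pmatrix}W_{II}^{-1}&0\\0&0\end{pmatrix}+\binom{-F}{1}W_{i|I}^{-1}\,(-E,1)\,. \label{blockinv}
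\end{equation}
We multiply (\ref{Sylv}) by $(-E,1)$ from the left. Taking the $I$-part, or multiplying by $\binom{-F}{1}$ from the right, gives
\begin{equation}
 \chi_{i|I}K\theta_I=(Q_iE-EQ_I)\,W_{II}\,,\qquad \chi_{i|I}K\theta_{i|I}=Q_iW_{i|I}-W_{i|I}P_i\,. \label{Schur}
\end{equation}
The first identity implies $(\lambda-Q_i)^{-1}\chi_{i|I}K\,\Psi_I=(-E,1)(\lambda-Q)^{-1}\chi K$. Inserting (\ref{blockinv}) in $\Psi_{Ii}$ now yields $\Psi_{Ii}=L_{i|I}\Psi_I$.

(b) By (\ref{blockinv}), $\varphi_{Ii}-\varphi_I=-\theta_{i|I}W_{i|I}^{-1}\chi_{i|I}$. The second identity in (\ref{Schur}) turns this into $X_{i|I}=\langle\theta_{i|I}\chi_{i|I}\rangle$, so that $L_{i|I}=A(\lambda,s_{i|I})$. For the cluster $j$, the same identity gives
\begin{equation}
 \det L_{j|I}=\det(\lambda-P_j)/\det(\lambda-Q_j)\,. \label{det}
\end{equation}
Hence $L_{j|I}$ and $L_{j|Ii}$ are regular at $p_i$ and $q_i$, and the claim follows from (a) and Lemma~\ref{lem:dress}.

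(c) We have $L=1_m+H(\lambda)K$, where $H$ is rational, vanishes at infinity and is holomorphic at $0$. Take a minimal realization $H=\theta_j(\lambda-Q_j)^{-1}\chi_j$. The eigenvalues of $Q_j$ are the poles of $H$, so $Q_j$ is invertible. Set $W_{jj}=1$ and $P_j=Q_j-\chi_jK\theta_j$. Then (\ref{Sylv}) holds for this block, and $P_j$ is invertible by (\ref{det}). A soliton is added by setting $\theta_i=(q_i-p_i)\xi_i$, $\chi_i=\eta_i$ and $W_{ii}=1$. As the spectra are disjoint, (\ref{Sylv}) determines the off-diagonal blocks of $W$. When all $p_i\to q_i$, the off-diagonal blocks in the soliton columns tend to zero, so that $\det W_{II}\to1$. Hence the $W_{II}$ are invertible for generic solitons.
\end{proof}

For two solitons and one cluster, the two sides of (\ref{entw}) are the two ways around the cube of limits $\varphi_I$. If $m=n$, then (c) applies to every monic polynomial $L$ of degree $d$ with $\det L(0)\neq0$, after division by $(\lambda-1)^d$. The solutions in (c) can be complex and singular. Next we turn to regular ones.

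\subsection{Pure 3-soliton solutions}
Each word $L_1L_2L_3$ with $L_i\in\{A_i,B_i\}$ can be reversed in two ways by refactorizations. This yields eight equations for $\cR^{\pm1}$ and $\cT^{\pm1}$. In \cite{DMH20}, the equations for $AAA$, $ABA$ and $BAA$ were found in tropical limit graphs. Whether those for $AAB$, $ABB$ and $BBA$ occur was left open.

\begin{proposition}
Let $K$ be real. Each of the eight equations is realized by a real and regular pure 3-soliton solution of (\ref{Toda}).
\end{proposition}
\begin{proof}
Choose real $\xi_i,\eta_i$ with $\eta_iK\xi_i=1$, numbers $r_1>r_2>r_3>1$, and signs $\epsilon_i$. For small $\delta>0$, let $p_i=r_i+\epsilon_i\delta$ and $q_i=r_i-\epsilon_i\delta$. Set $\Omega_0=1_3$, $\theta_i=(q_i-p_i)\xi_i$ and $\chi_i=\eta_i$. Then
\[
 W_{ij}=\frac{q_j-p_j}{q_i-p_j}\;\eta_iK\xi_j
\]
tends to the identity matrix as $\delta\to0$. So its principal minors are positive, and the solution is regular, since $\det(1_3+\Gamma^{-1}W)=\sum_I\det W_{II}\prod_{i\in I}\Gamma_i^{-1}$.

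In terms of $t=x+y$ and $z=x-y$, the linear part of $-\log\Gamma_i$ is
\[
 \epsilon_i\,\delta\,\big[(1+r_i^{-2})\,t+(1-r_i^{-2})\,z+2r_i^{-1}k\big]\,,
\]
up to errors of order $\delta^3$ in the coefficients. These three linear forms are independent. At fixed $t$, the tropical graph in the $(z,k)$-plane follows the three lines $\Gamma_i=1$, up to bounded phase shifts. For $k\to-\infty$, they appear from left to right in the order $1,2,3$, because $2r/(r^2-1)$ is decreasing. The lines bound a triangle whose size grows like $|t|$, and which is reflected in a point when $t$ changes sign. For large $|t|$, the crossings therefore occur, with increasing $k$, in the order $12,13,23$ for one sign of $t$, and in the opposite order for the other.

The region to the left of a segment of soliton $i$ has $i\in I$ exactly if $\epsilon_i=-1$. By Theorem~\ref{thm:cube}, crossing that segment from right to left multiplies $\Psi_I$ from the left by $A_i$ if $\epsilon_i=-1$, and by $B_i$ if $\epsilon_i=1$. At a crossing of two solitons, the products of the two factors below and above the crossing agree, since both equal $\Psi_{\mathrm{left}}\Psi_{\mathrm{right}}^{-1}$. By Lemma~\ref{lem:dress}, the polarizations there are related by $\cR$, $\cT$, $\cT^{-1}$ or $\cR^{-1}$, for the pairs $AA$, $AB$, $BA$, $BB$, respectively. The two signs of $t$ thus give the two sides of the equation for the word selected by the $\epsilon_i$, which are arbitrary.
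\end{proof}

The last paragraph of the proof works for any number of solitons. It proves the rule for choosing between $A_i$ and $B_i$ that was observed in examples in \cite{DMH20}.

\section{Conclusions}
\label{sec:concl}
The Yang-Baxter map of matrix KP and Toda solitons is rigid: any nondegenerate rational interaction compatible with it has a polynomial Lax matrix of the same size. In the two-parameter case, the faithful interactions correspond to the irreducible unions of local equivalence classes of such polynomials. The entwining map of \cite{DMH20} is a member of this list, and Corollary~\ref{cor:equiv} singles it out up to the choice of parameters and a conjugation map. In the reductions, transposition is the only new possibility.

Some questions remain. We have not described the subvarieties of Corollary~\ref{cor:faithful} explicitly for the reductions, and we have not classified the additional components that a non-faithful partner may carry (Remark~\ref{rem:sharp}). We assumed that $p$ and $q$ are preserved, which excludes reflections. Solitons of higher rank appear here as third participants, and it would be natural to replace $\cR$ itself by its higher rank version. Finally, Theorem~\ref{thm:cube} does not cover Lax matrices with a singular leading coefficient.

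\appendix

\section{Proof of Theorem~\ref{thm:main}}
\label{app:main}
We regard $\bsy{S}$ as an open subset of $\Pi=\mathbb{CP}^{m-1}\times\mathbb{CP}^{n-1}$, via $\xi\eta\mapsto([\xi],[\eta])$, and write $\rho=(p,q)$. Let $f_{\rho,Y}$ be the rational map $X\mapsto X'$ of $\Pi$ given by $\cU$. It is dominant for generic $(\rho,Y)$. Let $(\bar s,\bar Y)=\cV(s,Y)$, with $\bar X=\bar\xi\bar\eta$. For $p_1,q_1\notin\{p,q\}$, we introduce the automorphism
\[
 D_{\rho_1,s}:\;([\zeta],[\omega])\mapsto\big([B(p_1,s)\zeta]\,,\,[\omega\tilde A(q_1,s)]\big)
\]
of $\Pi$. By (\ref{R}), the first component of (\ref{entw}), applied to $(s_1,s,Y)$, reads
\begin{equation}
 f_{\rho_1,\bar Y}=D_{\rho_1,\bar s}^{-1}\circ f_{\rho_1,Y}\circ D_{\rho_1,s}\,. \label{key}
\end{equation}
This is an identity of rational maps in all the variables, so it holds wherever all maps involved are regular.

For $X=\xi\eta\in\bsy{S}$, let $U_X\subset\Pi$ be the set where $\eta K\zeta\neq0$ and $\omega K\xi\neq0$. It is a vector space with origin $X$, with coordinates
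\[
 v=\frac{\zeta}{\eta K\zeta}-\xi\,,\qquad w=\frac{\omega}{\omega K\xi}-\eta\,,
\]
which satisfy $\eta Kv=0$ and $wK\xi=0$. By (\ref{AB}), $D_{\rho_1,s}$ acts in these coordinates as
\begin{equation}
 (v,w)\mapsto(a\,v,b\,w)\,,\qquad a=\frac{p_1-p}{p_1-q}\,,\qquad b=\frac{q_1-q}{q_1-p}\,. \label{dilation}
\end{equation}
The map $D_{\rho_1,\bar s}$ acts by the same formula in $U_{\bar X}$.

\begin{lemma}
\label{lem:affine}
For generic $(s,Y)$, we have $f_{\rho,Y}(X)=\bar X$, and $f_{\rho,\bar Y}$ is an affine map from $U_X$ to $U_{\bar X}$.
\end{lemma}
\begin{proof}
Since $\cV$ is nondegenerate, $(\rho,\bar Y)$ is generic. So we may assume that $\cV$ and $f$ are regular at $(s,Y)$, and that $f_{\rho,\bar Y}$ is defined and dominant. Let $p_1=p+\varepsilon$. We take $q_1=q+\varepsilon$ in the two-parameter case, and $q_1=\sigma(p_1)$ in the reductions. Then
\[
 a=a_1\varepsilon+O(\varepsilon^2)\,,\qquad b=b_1\varepsilon+O(\varepsilon^2)\,,\qquad a_1b_1\neq0\,.
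\]
Fix a generic $X_1\in U_X$, so that $f$ is regular at $(\rho,X_1,\bar Y)$. By (\ref{dilation}), $D_{\rho_1,s}X_1\to X$ as $\varepsilon\to0$. Hence (\ref{key}) holds at $X_1$ for small $\varepsilon\neq0$, and its left hand side tends to $f_{\rho,\bar Y}(X_1)$.

The point $f_{\rho_1,Y}(D_{\rho_1,s}X_1)=([\zeta_\varepsilon],[\omega_\varepsilon])$ tends to $f_{\rho,Y}(X)=([\zeta_0],[\omega_0])$, which does not depend on $X_1$. The right hand side of (\ref{key}) is
\[
 \big([A(p_1,\bar s)\,\zeta_\varepsilon]\,,\,[\omega_\varepsilon\,\tilde B(q_1,\bar s)]\big)\,.
\]
If $[\zeta_0]\neq[\bar\xi]$, its first component tends to $[(1_m-\bar XK)\zeta_0]$. Then the first component of $f_{\rho,\bar Y}$ is constant, which contradicts dominance. If $[\omega_0]\neq[\bar\eta]$, then $n\geq2$, and the second component tends to the constant $[\omega_0(1_n-K\bar X)]$, again a contradiction. Thus $f_{\rho,Y}(X)=\bar X$.

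In the coordinates of $U_X$ and $U_{\bar X}$, the map $f_{\rho_1,Y}$ is therefore a function $\Phi(\varepsilon,v,w)$ that is holomorphic near the origin and vanishes there. Now (\ref{key}) and (\ref{dilation}) give
\begin{align*}
 f_{\rho,\bar Y}(v,w)&=\lim_{\varepsilon\to0}\,\mathrm{diag}(a,b)^{-1}\,\Phi(\varepsilon,av,bw)\\
 &=\mathrm{diag}(a_1,b_1)^{-1}\big(\Phi_\varepsilon+a_1\Phi_v\,v+b_1\Phi_w\,w\big)\,,
\end{align*}
with the derivatives taken at the origin. This holds for generic $(v,w)$, hence identically.
\end{proof}

\begin{lemma}
\label{lem:linear}
There are invertible matrices $L_1,L_2$, rational in $(\rho,Y)$, such that either
\begin{equation}
 f_{\rho,Y}([\zeta],[\omega])=\big([L_1^{-1}\zeta],[\omega L_2]\big)\,, \label{direct}
\end{equation}
or $m=n$ and
\begin{equation}
 f_{\rho,Y}([\zeta],[\omega])=\big([L_1^{-1}\omega^\intercal],[\zeta^\intercal L_2]\big)\,. \label{swap}
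\end{equation}
\end{lemma}
\begin{proof}
The map $(s,Y)\mapsto(s,\bar Y)$ is dominant. So the image of the open set on which Lemma~\ref{lem:affine} holds contains a dense open set. For generic $(\rho,Y_0)$, the map $h=f_{\rho,Y_0}$ consequently has the following property: for every $X$ in a dense open subset of $\bsy{S}$, there is an $\bar X\in\bsy{S}$ such that $h:U_X\to U_{\bar X}$ is affine.

Write the first component of $h$ as $[Z(\zeta,\omega)]$, where $Z$ is a column of coprime bihomogeneous polynomials of bidegree $(i,j)$. For such $X$ and $\bar X$, we have
\[
 \frac{Z}{\bar\eta KZ}=c+\alpha\Big(\frac{\zeta}{\eta K\zeta}-\xi\Big)+\beta\Big(\frac{\omega}{\omega K\xi}-\eta\Big)\,,
\]
with a constant $c$ and linear maps $\alpha,\beta$ on the spaces of $v$ and $w$. The least common denominator on the left is $\bar\eta KZ$. On the right it contains the factor $\eta K\zeta$ exactly if $\alpha\neq0$, and the factor $\omega K\xi$ exactly if $\beta\neq0$. Hence $i,j\in\{0,1\}$, and
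\[
 \bar\eta KZ\simeq(\eta K\zeta)^i\,(\omega K\xi)^j
\]
with a constant factor. Suppose that $i=j=1$. Then $\beta\neq0$, so $n\geq2$. As $X$ varies, the products $(\eta K\zeta)(\omega K\xi)$ span a space of dimension $n^2$, because $K$ has rank $n$. But the forms $\bar\eta KZ$ lie in the span of the $n$ entries of $KZ$. This is a contradiction. Dominance excludes $i=j=0$. So $Z$ is linear in $\zeta$ alone, or linear in $\omega$ alone.

If $n\geq2$, write the second component as $[H(\zeta,\omega)]$, with a row $H$. The same argument applies, since the forms $HK\bar\xi$ lie in the span of the $n$ entries of $H$. By dominance, the two components depend on different factors of $\Pi$, and both linear maps are surjective. As $m\geq n$, this leaves (\ref{direct}) and, if $m=n$, (\ref{swap}).

Which form occurs is decided by whether the first component of $f$ depends on $\omega$, so it is the same for all generic $(\rho,Y)$. A projective linear map is a rational function of its values at sufficiently many fixed generic points. Hence $L_1$ and $L_2$ can be chosen rational in $(\rho,Y)$.
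\end{proof}

Below we specialize relations of the form $\simeq$. This is allowed wherever both sides are finite and nonzero, since proportionality means the vanishing of $2\times2$ minors.

\paragraph{1. The form (\ref{direct}).}
The $\zeta$-component of (\ref{key}) becomes
\begin{equation}
 A(p_1,s)\,L_1(\rho_1,Y)\simeq L_1(\rho_1,\bar Y)\,A(p_1,\bar s)\,. \label{L1}
\end{equation}
We multiply by $p_1-q$ and let $\rho_1\to\rho^*=(q,q_1)$. Here $q_1$ is generic in the two-parameter case, and $q_1=p$ in the reductions. Both $(\rho^*,Y)$ and $(\rho^*,\bar Y)$ are generic points of $\Sigma\times\bsy{Y}$, so $L_1$ is regular at them. We obtain
\[
 \xi\eta K\,L_1(\rho^*,Y)\simeq L_1(\rho^*,\bar Y)\,\bar\xi\bar\eta K\,.
\]
By Lemma~\ref{lem:affine}, $\bar\eta\simeq\eta L_2(\rho,Y)$. Comparing columns and rows yields
\begin{equation}
 L_1(\rho^*,\bar Y)^{-1}\xi\simeq\bar\xi\,,\qquad \eta\,KL_1(\rho^*,Y)\simeq\eta\,L_2(\rho,Y)K\,. \label{res}
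\end{equation}
In the two-parameter case, $\bar\xi$ does not depend on $q_1$, and $(q,\xi,\bar Y)$ is generic. The first relation then shows that $L_1$, up to a scalar, does not depend on its second parameter. In all cases we may therefore write $L_1(\rho,Y)=L(p,Y)$.

The second relation in (\ref{res}) holds for generic $\eta$, and the matrices $KL(q,Y)$ and $L_2(\rho,Y)K$ have rank $n$. So they differ by an $n\times n$ left factor that has every row vector as an eigenvector, hence by a scalar. Thus $L$ preserves $\ker K$, and $L_2(\rho,Y)\simeq\tilde L(q,Y)$. Now (\ref{direct}) is the first formula of (i) for $\cU$, and by Lemma~\ref{lem:affine} also for $\cV$. Equation (\ref{L1}), with $\lambda=p_1$, is the second formula of (i) for $\cV$.

\paragraph{2. The form (\ref{swap}).}
We set $K=1_m$. The $\zeta$-component of (\ref{key}) now becomes
\begin{equation}
 B(q_1,s)^\intercal\,L_1(\rho_1,Y)\simeq L_1(\rho_1,\bar Y)\,A(p_1,\bar s)\,. \label{L1swap}
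\end{equation}
In the two-parameter case, we can put $p_1=p$ and keep $q_1$ generic. Then the left hand side has rank $m$, and the right hand side has rank $m-1\geq1$. So this case does not occur.

In the reductions, let $L(\lambda,Y)=L_1((\lambda,\sigma(\lambda)),Y)$. Then (\ref{L1swap}) is the second formula of (ii) for $\cV$. Its residue at $\lambda=q$ reads $\eta^\intercal\xi^\intercal L(q,Y)\simeq L(q,\bar Y)\bar\xi\bar\eta$. Since $\bar\eta\simeq\xi^\intercal L_2(\rho,Y)$ and $\xi$ is generic, we get $L_2(\rho,Y)\simeq L(q,Y)$. This is the first formula of (ii), for both maps.

\paragraph{3. The Lax equation for $\cU$.}
Clearing denominators and common factors in $\lambda$, we may assume that $L(\lambda,Y)\in\cL_d$ for generic $Y$. The map $L$ is unique, since $f_{\rho,Y}$ determines $L(p,Y)$ up to a scalar. Let $\cD^\sharp$ be $\cD$ or $\cD^*$, according to the case. We have shown that $\mathrm{id}\times L$ intertwines $\cV$ with $\cD^\sharp$, and that $\cU$ acts on solitons as $\cD^\sharp$ does.

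The two soliton components of the right hand side of (\ref{entw}) therefore agree with those of $\cR_{\bsy{12}}\cD^\sharp_{\bsy{13}}\cD^\sharp_{\bsy{23}}$ at $(s_1,s_2,L(\lambda,Y))$. By Proposition~\ref{prop:exist}, they agree with those of $\cD^\sharp_{\bsy{23}}\cD^\sharp_{\bsy{13}}\cR_{\bsy{12}}$. Let $(s_1',s_2')=\cR(s_1,s_2)$. Let $Y'$ be the second component of $\cU(s_1',Y)$, and $L'$ that of $\cD^\sharp(s_1',L(\lambda,Y))$. The second component of (\ref{entw}) now says that $L(\lambda,Y')$ and $L'$ act in the same way on $s_2'$. As $\cR$ is birational, $(s_1',s_2',Y)$ is generic. Hence $L(\lambda,Y')\simeq L'$, which is the Lax equation for $\cU$. \hfill$\Box$

\section{Proof of Theorem~\ref{thm:classes}}
\label{app:classes}
Dressing does not change the local equivalence class. Away from $p$ and $q$, this is shown by (\ref{refact}). At $p$ and $q$, the quotient $({}^sL)L^{-1}$ is regular, and it takes values in $G_0$ because $G_0$ is normal in $G$.

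\paragraph{1. A linear system.}
Let $\cZ$ consist of $\infty$ and the zeros of $\det L$. Choose $\ell\geq2$ so large that $L^{-1}cL$ vanishes at $\mu\in\cZ$ whenever the matrix germ $c$ vanishes there to order $\ell$. Let $J$ be the group of tuples $a=(a_\mu)_{\mu\in\cZ}$ of holomorphic $G_0$-valued germs with $a_\infty(\infty)=1_m$, modulo terms of order $\ell$. It is an open subset of an affine space, hence irreducible. For $a\in J$, consider the following conditions on a matrix polynomial $H$ of degree at most $d$:
\begin{equation}
 L^{-1}a_\mu^{-1}H\ \mbox{ is holomorphic at each }\mu\in\cZ,\ \mbox{ and has the value }1_m\mbox{ at }\mu=\infty\,. \label{linsys}
\end{equation}
By the choice of $\ell$, they do not depend on the representatives $a_\mu$. They form a finite inhomogeneous linear system for $H$, with coefficients that are regular functions on $J$. Every element of $\cO(L)$, suitably scaled, solves (\ref{linsys}) for some $a$.

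If $H$ is a solution, then $\det H/\det L$ is holomorphic on the Riemann sphere and equals $1$ at infinity. So $\det H=\det L$, and the germs in (\ref{linsys}) are invertible. For a second solution $H_1$, the matrix $H^{-1}H_1$ is then holomorphic on the sphere and equals $1_m$ at infinity. Thus $H_1=H$.

Let $J^\circ\subset J$ be the open set on which the homogeneous system has only the zero solution. We have shown that the set of $a$ for which (\ref{linsys}) is solvable is contained in $J^\circ$. It is closed in $J^\circ$, being given there by a rank condition. On it, $H$ is a regular function of $a$, by Cramer's rule.

\paragraph{2. Products of soliton factors.}
Let $e=\dim J$. We claim that the map sending $(s_1,\ldots,s_e)$ to the class of $A(\lambda,s_1)\cdots A(\lambda,s_e)$ in $J$ is dominant. It extends regularly to points with $p_i=q_i\notin\cZ$. There the product is $1_m$, and its derivative with respect to $p_i$ is $-X_iK/(\lambda-q_i)$.

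The set $\bsy{S}$ spans the space of $m\times n$ matrices. Moreover, the jets of the functions $1/(\lambda-q)$, $q\notin\cZ$, span all scalar jets along $\cZ$ that vanish at infinity. Indeed, a linear form on these jets, evaluated on $1/(\lambda-q)$, is a rational function of $q$, and its partial fraction expansion displays all coefficients of the form. We can thus choose the $X_i$ and $q_i$ such that the $e$ derivatives form a basis of the tangent space of $J$. This proves the claim.

\paragraph{3. Conclusion.}
For generic $s_1,\ldots,s_e$, dressing $L$ successively by $s_e,\ldots,s_1$ yields
\[
 H=A(\lambda,s_1)\cdots A(\lambda,s_e)\;L\;\big(A(\lambda,s_1')\cdots A(\lambda,s_e')\big)^{-1}\,.
\]
This solves (\ref{linsys}), with $a$ the class of the first product. By step 2, the system is solvable on a dense subset of $J$, and hence on all of $J^\circ$. The image of $J^\circ$ under $a\mapsto H$ is irreducible and contains $\cO(L)$. The repeated dressings of $L$ lie in $\cO(L)$ and are dense in this image. This proves (a).

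Let $\bsy{Y}\subset\cL_d$ be irreducible, closed and preserved by the rational map $\cD$. The pairs $(s,L)\in\bsy{M}\times\bsy{Y}$ for which Lemma~\ref{lem:dress} gives a solution form a dense open set, on which $\cD$ is regular. So ${}^sL\in\bsy{Y}$ for all these pairs. Hence $\bsy{Y}$ contains all repeated dressings of each of its points, and by (a) it is a union of classes. Conversely, $\cD$ preserves every union of classes, and also the closure of such a union. Now (b) follows from Corollary~\ref{cor:faithful}. \hfill$\Box$

\end{document}
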